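\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}

\begin{document}

\title[Symmetry of large solutions]{A short proof of the symmetry of large solutions in a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ solve $\De u=f(u)$ in the unit ball of $\R^N$ and blow up on its boundary, where $f$ is locally Lipschitz, positive for large values and satisfies the Keller--Osserman condition. We prove that $u$ is radially symmetric and radially increasing. Cort\'azar, Elgueta and Garc\'{\i}a-Meli\'an reached this conclusion under two further hypotheses on $f$ at infinity. The proof given here needs neither of them, and relies only on classical maximum principles.
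\end{abstract}

\maketitle

\section{Introduction}

This note concerns the symmetry of large solutions in the unit ball $B$ of $\R^N$, that is, of functions $u\in C^2(B)$ satisfying
\begin{equation}\label{problem}
\left\{
\begin{array}{ll}
\De u = f(u) & \hbox{in } B\\
u(x)\to+\infty & \hbox{as } |x|\to 1,
\end{array}
\right.
\end{equation}
with $f:\R\to\R$ locally Lipschitz.

If the blow-up condition is replaced by $u=T$ on $\p B$ and $u<T$ in $B$, then $u$ is radial by the theorem of Gidas, Ni and Nirenberg \cite{GNN}. Brezis conjectured that the same is true for \eqref{problem} (see \cite{PV}, \cite{CD}). The obstacle is that the method of moving planes needs a Lipschitz bound for $f$ on the range of $u$, and this range is now unbounded.

We work in the usual setting. The function $f$ is \emph{positive for large values}, meaning that $f(a)>0$ and $f\ge 0$ on $[a,\infty)$ for some $a>0$. Its primitive $F(t)=\int_0^t f$ is positive on some half-line $[t_0,\infty)$ and satisfies the Keller--Osserman condition
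\begin{equation}\label{KO}
\int_{t_0}^\infty \frac{dt}{\sqrt{F(t)}}<+\infty ,
\end{equation}
which characterizes the solvability of \eqref{problem} (\cite{K}, \cite{O}, \cite{DDGR}).

In this setting, symmetry was proved by McKenna, Reichel and Walter \cite{MRW} when $f'/\sqrt F\to+\infty$, by Porretta and V\'eron \cite{PV} when $f$ is convex at infinity, and by Costin and Dupaigne \cite{CD} when $f(t)+Kt$ is nondecreasing for some $K$. The most general result we know of is due to Cort\'azar, Elgueta and Garc\'{\i}a-Meli\'an \cite[Theorem 1]{CEG}, who assume that, for some $K>0$ and $p>1$,
\begin{equation}\label{extra}
\begin{gathered}
f(t)+Kt^p \hbox{ is nondecreasing for large } t,\\
\lim_{t\to+\infty}\frac{t^{(p-1)/2}}{\sqrt{F(t)}}\int_t^\infty\frac{ds}{F(s)}=0 .
\end{gathered}
\end{equation}
Their proof uses the existence of a radial solution $U\ge u$, the asymptotics of $U'$, and the sharp bound $U-u\le C\int_U^\infty ds/F$ from \cite{CD}, \cite{CDG}. These are combined with a maximum principle for a singular operator in cusp-shaped domains.

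We give a direct proof which uses none of these ingredients and makes \eqref{extra} unnecessary.

\begin{theorem}\label{main}
Let $f$ be locally Lipschitz and positive for large values, and let \eqref{KO} hold. Then every solution $u\in C^2(B)$ of \eqref{problem} is radially symmetric, and $\p_r u>0$ in $B\setminus\{0\}$.
\end{theorem}

This contains the main theorem of \cite{CEG}, and proves Brezis' conjecture in the form stated in \cite{CD}. It applies for example to $f(t)=t^2(1+\sin e^t)$, for which $F(t)=t^3/3+O(1)$ but $f(t)+Kt^p$ is never eventually monotone. We claim nothing about nonlinearities which take negative values at arbitrarily large $t$.

\medskip

The idea is to move the planes in a sublevel set $\{u<T\}$, where a Lipschitz bound for $f$ is available. For this it is enough that the level set $\{u=T\}$ be a radial graph with small Lipschitz constant. We need this only along a sequence $T\to+\infty$, so we may choose levels near which $F$ is almost constant. At such levels the Lipschitz bound follows from a maximum principle for a function of two points, in which $f'$ never appears.

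Several of the tools are borrowed. The substitution $v=\psi(u)$ of Section 2 is classical; see for instance \cite{PV} and \cite{Kim}. Lemma \ref{barrier} is a rough form of the boundary expansion in \cite{CD}. Doubling the variables with a concave modulus is the method of Ishii and Lions \cite{IL}, and reflection was already used for gradient bounds by Brandt \cite{Br}. The passage from flat to Lipschitz level sets is analogous to Caffarelli's theorem on free boundaries \cite{Ca}. Porretta and V\'eron \cite[Theorem 2.1]{PV} showed that symmetry follows if $\nabla u$ becomes large and radial at the boundary. Our moving planes argument is that of Berestycki and Nirenberg \cite{BN}.

\medskip

Section 2 contains the substitution and the choice of a thin layer of levels. In Section 3 we find a nearly spherical level set inside this layer, and in Section 4 we prove Theorem \ref{main}.

\section{Preliminaries}

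From now on $f$ is as in Theorem \ref{main} and $u$ is a solution of \eqref{problem}. Fix $t_1$ larger than $a$, $t_0$ and $\max_{|x|\le 1/2}u$. On the set $\{u\ge t_1\}$ the distance $d(x)=1-|x|$ is smooth, with
$$
|\nabla d|=1,\qquad |\De d|<2N .
$$
For $t\ge t_1$ put
$$
g(t)=\sqrt{2F(t)},\qquad \psi(t)=\int_t^\infty\frac{d\tau}{g(\tau)} .
$$
The function $g$ is positive, nondecreasing and $C^1$, and $gg'=f$. Hence $\psi$ is a decreasing $C^2$ diffeomorphism of $[t_1,\infty)$ onto an interval $(0,s_1]$. Define $b\ge0$ and $\g>0$ on $(0,s_1]$ by
$$
b(\psi(t))=g'(t),\qquad \g(\psi(t))=\frac{t}{g(t)} .
$$
Then $b$ is continuous, $\g$ is $C^1$, and
\begin{equation}\label{gamma}
\g'=b\g-1,\qquad \lim_{s\to0}\g(s)=0 .
\end{equation}
The identity follows by differentiating the definition of $\g$. The limit holds because $t/g(t)\le 2\int_{t/2}^t d\tau/g\le2\psi(t/2)$ for $t\ge 2t_1$.

On $\{u\ge t_1\}$ we set $v=\psi(u)$; sets defined by conditions on $v$ are understood to be subsets of $\{u\ge t_1\}$. We have $v\to0$ as $|x|\to1$. Since $\nabla v=-\nabla u/g(u)$, the equation becomes
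\begin{equation}\label{eqv}
\De v=b(v)\,\big(|\nabla v|^2-1\big).
\end{equation}
We first show that $v$ is close to $d$.

\begin{lemma}\label{barrier}
There exist $C>0$ and $s_0\in(0,s_1)$ such that
$$
|d-v|\le C\int_0^v\g(s)\,ds \qquad\hbox{in } \{v\le s_0\}.
$$
\end{lemma}

\begin{proof}
For $M\ge 2N$ let
$$
q_\pm=1\pm M\g,\qquad h_\pm(s)=\int_0^s\frac{d\tau}{q_\pm(\tau)} .
$$
Take $M$ so large that $h_+(s_1)\le\min_{\{v=s_1\}}d$ and $q_-(s_1)<0$. We consider $h_-$ only on $(0,s_2)$, where $s_2$ is the first zero of $q_-$. As $q_-$ is $C^1$, we have $h_-(s)\to+\infty$ when $s\uparrow s_2$.

At a critical point of $h_\pm(v)-d$ we have $|\nabla v|=q_\pm(v)$. Moreover $q_\pm'=b(q_\pm-1)\mp M$ by \eqref{gamma}. So at such a point \eqref{eqv} gives
$$
\De h_\pm(v)=-q_\pm'+b\Big(q_\pm-\frac1{q_\pm}\Big)=\pm M+b\Big(1-\frac1{q_\pm}\Big).
$$
This is at least $M$ for the upper sign and at most $-M$ for the lower one. Since $|\De d|<M$, the function $h_+(v)-d$ has no local maximum in $\{v<s_1\}$, and $h_-(v)-d$ has no local minimum in $\{v<s_2\}$. Both tend to $0$ at $\p B$. The first is nonpositive on $\{v=s_1\}$, and the second tends to $+\infty$ as $v\uparrow s_2$. Therefore
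$$
h_+(v)\le d\le h_-(v)\qquad\hbox{in }\{v<s_2\}.
$$
Choose $s_0$ with $M\g\le1/2$ on $(0,s_0]$. On this interval $|h_\pm'-1|\le2M\g$, and the lemma follows with $C=2M$.
\end{proof}

Next we select a layer on which $b$ has small integral and $d-v$ is small compared with the width.

\begin{lemma}\label{layer}
For every $\eta>0$ there is a compact interval $I\subset(0,\min\{\eta,s_0\})$, of length $\ell>0$, such that
$$
\int_I b\le\eta\qquad\hbox{and}\qquad |d-v|\le\eta\ell\quad\hbox{in }\{v\in I\}.
$$
\end{lemma}

\begin{proof}
For $n\ge1$ let $\al_n$ be a maximum point of $e^{-ns}\g(s)$ on $(0,s_1]$, which exists by \eqref{gamma}. With $\g_n=\g(\al_n)$ we have
\begin{equation}\label{growth}
\g(s)\le\g_n\,e^{n(s-\al_n)}\qquad\hbox{for } 0<s\le s_1 .
\end{equation}
As $\g$ is positive and bounded, this forces $\limsup\al_n\le s$ for every $s\in(0,s_1]$. Thus $\al_n\to0$ and $\g_n\to0$. Set
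$$
\Lambda=2C/\eta,\qquad \ell_n=\Lambda\g_n/n,\qquad I_n=[\al_n,\al_n+\ell_n],
$$
and take $n>\Lambda$ so large that $I_n\subset(0,\min\{\eta,s_0\})$.

By \eqref{gamma}, $b=1/\g+(\log\g)'$ and $\g'\ge-1$. In particular $\g\ge\g_n-\ell_n$ on $I_n$. Using also \eqref{growth},
$$
\int_{I_n}b\le\frac{\ell_n}{\g_n-\ell_n}+n\ell_n=\frac{\Lambda}{n-\Lambda}+\Lambda\g_n\longrightarrow0 .
$$
In $\{v\in I_n\}$, Lemma \ref{barrier} and \eqref{growth} give
$$
|d-v|\le C\int_0^{\al_n+\ell_n}\g\le\frac{C\g_n}{n}\,e^{n\ell_n}=\frac{\eta\ell_n}{2}\,e^{\Lambda\g_n}.
$$
Hence $I=I_n$ has the required properties for large $n$.
\end{proof}

\section{A two-point maximum principle in thin layers}

We now show that some level set in the layer of Lemma \ref{layer} is a radial graph with small Lipschitz constant.

\begin{lemma}\label{level}
For every $\e\in(0,\frac1{10}]$ there exists $T>t_1$, with $\psi(T)<\e$, such that
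\begin{equation}\label{cone}
|x|-|y|\le\e|x-y|\qquad\hbox{whenever } u(x)\le T\le u(y).
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{layer} with $\eta=\e/(16N)$, and let $m$ be the midpoint of $I$. Let $k\in C^2(I)$ be determined by
$$
k''=\frac{2\e}{\ell}-4b,\qquad k'(m)=0,\qquad \min_I k=0 .
$$
Then $|k'|\le\e+4\eta\le2\e$ on $I$, and at both endpoints of $I$
$$
k\ge k(m)+\frac{\e\ell}4-2\eta\ell\ge\frac{\e\ell}{8}.
$$
Let $\omega(r)=\e(r-2r^2/\ell)$ for $0\le r\le\ell/4$, and $\omega(r)=\e\ell/8$ for $r\ge\ell/4$. On the compact set $A=\{v\in I\}$ write
$$
z=d-v,\qquad P=z-k(v),\qquad Q=z+k(v).
$$
We claim that
\begin{equation}\label{W}
W(x,y):=P(x)-Q(y)-\omega(|x-y|)\le0\qquad\hbox{on } A\times A .
\end{equation}

Suppose instead that $W$ has a positive maximum at $(x,y)$. Then
$$
k(v(x))+k(v(y))+\omega(|x-y|)<z(x)-z(y)\le2\eta\ell\le\frac{\e\ell}8 .
$$
The three terms on the left are nonnegative. It follows that $v(x)$ and $v(y)$ are interior to $I$, so that $x$ and $y$ are interior to $A$, and that $r=|x-y|$ satisfies $0<r<\ell/4$.

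Put $\nu=(x-y)/r$. Since $\nabla W=0$ at $(x,y)$, both $\nabla P(x)$ and $\nabla Q(y)$ equal $\omega'(r)\nu$, which has length at most $\e$. Now $\nabla P=\nabla d-(1+k')\nabla v$ and $\nabla Q=\nabla d-(1-k')\nabla v$. Therefore, at both $x$ and $y$,
$$
\frac34\le\frac{1-\e}{1+2\e}\le|\nabla v|\le\frac{1+\e}{1-2\e}\le\frac{11}{8},
$$
and so $\frac12\le|\nabla v|^2\le2$. By \eqref{eqv}, $|\De v|\le b$ at these points, whence
$$
|\De z|\le2N+b\le\frac\e\ell+b,\qquad
\De k(v)=k''|\nabla v|^2+k'\De v\le\frac{4\e}{\ell}-b .
$$
Here we used $\ell<\eta$ and $|k'|\le 1$. The terms in $b$ cancel, and we obtain $\De P(x)\ge-5\e/\ell$ and $\De Q(y)\le5\e/\ell$.

On the other hand, let $R\xi=\xi-2(\xi\cdot\nu)\nu$ be the reflection across $\nu^\perp$. For small $\xi\in\R^N$,
$$
W(x+\xi,y+R\xi)=P(x+\xi)-Q(y+R\xi)-\omega(r+2\,\xi\cdot\nu).
$$
This function of $\xi$ has a maximum at $0$, so its Laplacian there is nonpositive. Thus
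$$
-\frac{10\e}{\ell}\le\De P(x)-\De Q(y)\le4\omega''(r)=-\frac{16\e}{\ell},
$$
a contradiction. This proves \eqref{W}.

Choose $\sigma\in I$ with $k(\sigma)=0$ and let $T=\psi^{-1}(\sigma)$. Then $T>t_1$ and $\psi(T)<\eta<\e$. On $\{u=T\}$ we have $P=Q=d-\sigma$. Since $\omega(r)\le\e r$, \eqref{W} yields
$$
\big||\bar x|-|\bar y|\big|\le\e|\bar x-\bar y|\qquad\hbox{whenever } u(\bar x)=u(\bar y)=T .
$$
Finally, let $u(x)\le T\le u(y)$; we may assume $|x|>|y|$. Move $x$ radially outwards to a point $\bar x$ of $\{u=T\}$, and $y$ radially inwards to a point $\bar y$ of $\{u=T\}$. This is possible because $u$ blows up at $\p B$ and $u(0)<T$. With $\rho=|\bar x-x|+|\bar y-y|$,
$$
|x|-|y|+\rho=|\bar x|-|\bar y|\le\e|\bar x-\bar y|\le\e|x-y|+\e\rho ,
$$
and \eqref{cone} follows.
\end{proof}

\section{Proof of the symmetry result}

Besides the strong maximum principle and Hopf's lemma \cite[Section 3.2]{GT}, we use the maximum principle for sets of small measure \cite[Proposition 1.1]{BN}. It says that for each $L>0$ there is $\mu=\mu(N,L)>0$ with the following property: if $D\subset B$ is open, $|D|<\mu$, and $w\in C^2(D)\cap C(\overline D)$ satisfies $\De w=c(x)w$ in $D$ with $|c|\le L$ and $w\ge0$ on $\p D$, then $w\ge0$ in $D$.

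For $0<\la\le1$ and $x=(x_1,x')$, write
$$
\Sigma_\la=\{x\in B:\ x_1>\la\},\qquad x_\la=(2\la-x_1,x').
$$
If $x\in\Sigma_\la$, then $|x|^2-|x_\la|^2=2\la|x-x_\la|$. Hence $x_\la\in B$ and
\begin{equation}\label{reflect}
|x|-|x_\la|>\la|x-x_\la| .
\end{equation}
The function $w_\la(x)=u(x)-u(x_\la)$ solves $\De w_\la=c_\la(x)w_\la$ in $\Sigma_\la$. Here $c_\la$ is a difference quotient of $f$, and it is bounded on compact subsets of $B\cap\{x_1\ge\la\}$.

\begin{proof}[Proof of Theorem \ref{main}]
We proceed in two steps.

\medskip

\noindent{\it Step 1. Let $\e$ and $T$ be as in Lemma \ref{level}. Then, for every $\la\in[\e,1]$, we have $w_\la\ge0$ in $\Om_\la:=\Sigma_\la\cap\{u<T\}$.}

\smallskip

By \eqref{cone} and \eqref{reflect}, $u(x_\la)<T$ whenever $x\in\Sigma_\la$ and $u(x)\le T$. This has two consequences. First, $|c_\la|\le L$ in $\Om_\la$, where $L$ is a Lipschitz constant of $f$ on $[\min_B u,T]$. Second, $w_\la>0$ on $\p\Om_\la\cap\{x_1>\la\}$, because $u=T$ there. On the rest of $\p\Om_\la$ we have $w_\la=0$. Thus $w_\la$ vanishes on the boundary of
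$$
D_\la=\{x\in\Om_\la:\ w_\la(x)<0\},
$$
and $D_\la$ is empty as soon as $|D_\la|<\mu(N,L)$.

The set $J=\{\la\in[\e,1]:\ D_\la=\emptyset\}$ contains $1$ and is closed by continuity. It remains to show that it is open in $[\e,1]$. Let $\la_0\in J$. Every component of $\Om_{\la_0}$ has a boundary point with $x_1>\la_0$, at which $w_{\la_0}>0$. The strong maximum principle then gives $w_{\la_0}>0$ in $\Om_{\la_0}$. Consequently, each point of $B$ with $x_1\ne\la_0$ lies outside $D_\la$ when $\la$ is close enough to $\la_0$. By dominated convergence, $|D_\la|\to0$ as $\la\to\la_0$. So $J$ is open, and $J=[\e,1]$.

\medskip

\noindent{\it Step 2. Conclusion.}

\smallskip

Since $\psi(T)<\e$, we have $T\to+\infty$ as $\e\to0$. Step 1 therefore gives $w_\la\ge0$ in all of $\Sigma_\la$, for every $\la\in(0,1)$. Letting $\la\to0$, we get $u(x_1,x')\ge u(-x_1,x')$ for $x_1>0$. The same holds for $u$ composed with any orthogonal map. Hence $u$ is symmetric about every hyperplane through the origin, that is, $u$ is radial.

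For $\la\in(0,1)$, the function $w_\la$ is not identically zero in $\Sigma_\la$, as it tends to $+\infty$ when $x\to e_1=(1,0,\dots,0)$. By the strong maximum principle and Hopf's lemma,
$$
2\,\p_1u(\la e_1)=\p_1w_\la(\la e_1)>0 .
$$
Thus $\p_ru>0$ in $B\setminus\{0\}$.
\end{proof}

\end{document}
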